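\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Configuration spaces of complete intersections]{The cohomology of configuration spaces of complete intersections}
\author{Claude}
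\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rational cohomology of the unordered configuration spaces of every smooth complete intersection, in any dimension and for any number of points.
The answer is a closed formula built from finite series of Rogers--Ramanujan type. It records the mixed Hodge numbers and the action of the symplectic or orthogonal group of the primitive cohomology, and in dimension one it is Pagaria's formula for closed orientable surfaces.
For projective spaces we also determine the cup product and, for many points, the top non-zero cohomology group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective variety of dimension $m\geq 1$. Its unordered configuration space is
\[\CC_n(X)=\{I\subset X \mid |I|=n\}.\]
We compute the rational cohomology of $\CC_n(X)$, for all $n$, under the hypothesis
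\begin{equation}\label{eq:hyp}
\dim H^k(X)=\dim H^k(\PP^m)\qquad\text{for all } k\neq m.
\end{equation}
It holds for all smooth complete intersections by the Lefschetz theorem, and also for all curves and all surfaces of irregularity zero.

For manifolds of odd dimension the Betti numbers of $\CC_n$ were found by B\"odigheimer, Cohen and Taylor \cite{BCT}.
In even dimension they are those of an explicit complex \cite{FT00,FT05,Knudsen}, whose cohomology is known for few closed manifolds.
Drummond-Cole and Knudsen \cite{DCK} computed it for Riemann surfaces.
Pagaria \cite{Pagaria} added the weights and the symplectic action, and pointed to algebraic surfaces of irregularity zero as a further case.
Among projective spaces, F\'elix and Tanr\'e \cite{FT05} treated $\PP^2$. Maguire \cite{Maguire} treated $\PP^3$ and gave tables up to $\PP^6$.

Let $V\subset H^m(X)$ be the primitive cohomology, and let $G$ be $\operatorname{Sp}(V)$ for odd $m$ and $\operatorname{O}(V)$ for even $m$.
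The group $G$ acts on the graded pieces of the weight filtration $W$, and we study the series
\[Q_X(t,s,u)=\sum_{i,j,n}\bigl[\gr^W_{i+2mj}H^{i+(2m-1)j}(\CC_n(X))\bigr]\,t^is^ju^n\]
with coefficients in the Grothendieck ring of $G$.
For an integer $e$ we define, using Gaussian binomial coefficients,
\begin{gather}
U_e(z,w)=\sum_{0\leq 3p\leq e+2} z^pq^{p(p-1)}\binom{\lfloor\frac{e-p}{2}\rfloor+1}{p}_{\!q}\,
\prod_{j=0}^{p-1}(1+q^jw)\,
\frac{\prod_{j=\lceil (e+3p)/2\rceil}^{e}(1+q^jzw)}{\prod_{j=\lceil (e+p)/2\rceil}^{e}(1-q^jz)},\label{eq:U}\\
P_e(z,w)=U_{e-2}(qz,w)+z\,U_{e-3}(q^2z,w).\label{eq:P}
\end{gather}
Thus $U_{-1}=U_{-2}=1$, and $U_e=0$ for $e\leq -3$. Next we put
\begin{align*}
R_0&=\frac{(1+w)(1+qw)\,P_{m-2}(qz,q^2w)}{(1-q^{m-1}z)(1-q^mz)}\ \text{ if } m\geq 2,\qquad R_0=\frac{1+w}{1-qz}\ \text{ if } m=1,\\
R_r&=(1+w)(1+qw)\,U_{m-2-2r}(q^{r+1}z,q^2w)\,\frac{\prod_{j=m-r+2}^{m}(1+q^jzw)}{\prod_{j=m-r}^{m}(1-q^jz)}\quad\text{for } r\geq 1.
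\end{align*}
Finally we specialize
\begin{equation}\label{eq:spec}
z=t^{2m}u,\qquad w=t^{2m}su^2,\qquad q=t^{-2},
\end{equation}
and set $F=t^{2m}u^2$, $C_0=0$, and $C_r=R_0-F^rR_r+su^2F^{r-1}(R_0-R_r)$ for $r\geq 1$.
Our main result, Theorem \ref{thm:main}, is the following pair of formulas.
If $m$ is odd and $\dim V=2g$, then
\begin{equation}\label{eq:odd}
Q_X=P_{m+1}+FC_g+(1+t^{2m}su^3)\sum_{\substack{1\leq j\leq g\\ i\geq 0}}[V_{i,j}]\,t^{m(i+j)}s^iu^{j+2i}\,C_{g-j+1},
\end{equation}
where $V_{i,j}$ is the irreducible representation of highest weight $i\varpi_1+\varpi_j$. If $m$ is even, then
\begin{equation}\label{eq:even}
Q_X=P_{m+1}+(1-F)R_0\sum_{j\geq 1,\ i\geq 0}[\mathbb{S}_{(j,1^i)}V]\,t^{m(i+j)}s^iu^{j+2i},
\end{equation}
where $\mathbb{S}_{(j,1^i)}$ is the Schur functor of a hook.
In particular $Q_{\PP^m}=P_{m+1}$.
The Betti numbers are obtained by taking dimensions and setting $s=t^{2m-1}$.

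\begin{corollary}\label{cor:intro}
\begin{enumerate}
\item The total Betti number of $\CC_n(X)$ is asymptotic to a positive multiple of $n^{\dim V+\lfloor (m-1)/2\rfloor}$.
\item Let $c=\lceil m/2\rceil$. For $n\gg 0$ the top non-zero cohomology group of $\CC_n(\PP^m)$ is one-dimensional. Its degree is $(2c-2)n+3c^2$ for odd $m$, and $(2c-2)n+3c^2+6c+2$ for even $m$.
\end{enumerate}
\end{corollary}

The slope and the dimension in (2) were conjectured by Maguire \cite[\S 1.4]{Maguire}.
We also give the cup product of $\CC_n(\PP^m)$ (Theorem \ref{thm:ring}). For other $X$ we do not describe the product or the extensions between different weights.

The proof reduces everything to the Koszul complex $K_e$ of the first $e$ coefficients $f_0,\dots,f_{e-1}$ of the square of a generic power series.
The primitive cohomology enters through the ranks of the powers of the next coefficient $f_e$ on the homology, and through a Bockstein operator. We determine both in Theorem \ref{thm:ranks}, and combine them with the analysis of the Lefschetz operator in \cite{Pagaria}.

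The complex $K_e$ was studied in knot theory by Gorsky, Oblomkov and Rasmussen \cite{GOR}.
They found the cycles $\mu_j$ and the four families of relations used below, and conjectured that the $\mu_j$ and the variables generate the homology \cite[Conjecture 1.6]{GOR}.
We need this generation statement as a tool, and prove it along the way.
The zeroth homology was computed in \cite{FS,BMS} for $e=\infty$, and by Bai, Gorsky and Kivinen \cite{BGK} for finite $e$. The series \eqref{eq:U} and the recursion \eqref{eq:rec} extend those of \cite{BGK}.
The count in Lemma \ref{lem:embedding} was suggested by the fermionic formula for $e=\infty$ in \cite{GOR}.

\section{Models for \texorpdfstring{$H^\bullet(\CC_n(X))$}{H(Cn(X))}}

Write $H=H^\bullet(X;\Q)$, and let $sH$ be a copy of $H$ with degrees raised by $2m-1$.

\begin{definition}
Let $K(X)$ be the free graded-commutative algebra on $H\oplus sH$.
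Its differential $\partial$ vanishes on $H$ and sends $s\alpha$ to the image in $\operatorname{Sym}^2H$ of $\Delta_*\alpha\in H\otimes H$, where $\Delta$ is the diagonal.
For $\alpha\in H^k$ we give $\alpha$ the multidegree $t^ku$ and $s\alpha$ the multidegree $t^ksu^2$. The exponent of $u$ is called the length.
\end{definition}

\begin{theorem}[\cite{Kriz,Totaro,FT05}; see also \cite{Getzler,Knudsen}]\label{thm:model}
The part of $H(K(X))$ of multidegree $t^is^ju^n$ is isomorphic to $\gr^W_{i+2mj}H^{i+(2m-1)j}(\CC_n(X))$.
This is an isomorphism of Hodge structures if $sH$ is given the Hodge structure $H(-m)$.
\end{theorem}

We recall how the isomorphism arises.
The model $\mathcal{E}_n$ of Kri\v{z} and Totaro for the ordered configuration space is generated over $H^{\otimes n}$ by classes $G_{ij}$, whose differentials are the diagonals.
The ring $H^\bullet(\CC_n(X))$ is the cohomology of its $\mathfrak{S}_n$-invariants, which we identify with the coinvariants.
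The space $\mathcal{E}_n$ is a sum over the partitions of $\{1,\dots,n\}$, and only blocks of size one or two survive in the coinvariants.
They give the generators $H$ and $sH$, so the coinvariants are the part of $K(X)$ of length $n$.
The product of $K(X)$ is juxtaposition of blocks, and differs from the cup product.

From now on we assume \eqref{eq:hyp}. Variables with negative index are zero unless stated otherwise, and
\[f_j=\sum_{a+b=j}x_ax_b.\]

\begin{lemma}\label{lem:model}
The algebra $K(X)$ is freely generated by even elements $x_0,\dots,x_m$, odd elements $\xi_0,\dots,\xi_m$, the space $V$, and a copy $\overline V$ of $V$ of the opposite parity. The differential is
\[\partial\xi_j=f_j\ \ (j<m),\qquad \partial\xi_m=f_m+\omega,\qquad \partial\overline v=x_0v,\]
where $\omega\in\operatorname{Sym}^2V$ (graded-symmetric square) is $G$-invariant and non-degenerate.
Under \eqref{eq:spec}, $x_j$ has multidegree $q^jz$ and $\xi_j$ has multidegree $q^jw$.
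\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class. Then $H=\Q[h]/(h^{m+1})\oplus V$ and $hV=0$.
The class of the diagonal is $(\deg X)^{-1}\sum_a h^a\otimes h^{m-a}$ plus a non-degenerate invariant element of $V\otimes V$. Moreover $\Delta_*v=(\deg X)^{-1}(v\otimes h^m+h^m\otimes v)$.
Take $x_j=h^{m-j}$, $\xi_j=(\deg X)\,sh^{m-j}$ and $\overline v=\frac12(\deg X)\,sv$.
\end{proof}

\begin{definition}
For $e\geq 0$ let
\[K_e=\Q[x_0,\dots,x_{e-1}]\otimes\Lambda[\xi_0,\dots,\xi_{e-1}],\qquad T_e=K_e[x_e],\qquad L_e=T_e\otimes\Lambda[\eta],\]
with $\partial\xi_j=f_j$ and $\partial\eta=0$. In $L_e$ we also write $\xi_{-1}=\eta$, and we let $\delta$ be the odd derivation with $\delta x_a=0$ and $\delta\xi_k=2x_{k+1}$ for $k\geq -1$.
\end{definition}

Until Section \ref{sec:main} we treat $z,w,q$ as independent, with $\deg x_j=q^jz$ and $\deg\xi_j=q^jw$.
We write $\hs$ for the Hilbert series, and compare series coefficient by coefficient.

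\begin{lemma}\label{lem:reduction}
Rename the generators of $K_{e+2}$ by $x_0\mapsto\eps$, $x_{a+1}\mapsto x_a$, $\xi_0\mapsto\xi'$ and $\xi_{k+2}\mapsto\xi_k$ for $a\geq0$, $k\geq-1$.
Setting $\xi'=\eps^2=0$ gives a quasi-isomorphism
\[K_{e+2}\to\bigl(L_e[\eps]/(\eps^2),\,\partial+\eps\delta\bigr).\]
Setting only $\eps=0$ gives $T_{e+2}/(x_0)\cong L_e\otimes\Lambda[\xi']\otimes\Q[x']$, where $x'$ is the last variable of $T_{e+2}$ and $f_{e+2}$ corresponds to $f_e$. Hence
\begin{equation}\label{eq:modx0}
\hs H(T_{e+2}/(x_0))=\frac{(1+w)(1+qw)}{(1-q^{e+1}z)(1-q^{e+2}z)}\,\bigl(\hs H(K_e)\bigr)(qz,q^2w).
\end{equation}
\end{lemma}

\begin{proof}
The map $K_1\to\Q[x_0]/(x_0^2)$ is a quasi-isomorphism, and remains one when the other generators are adjoined one at a time.
The renaming turns $f_{k+2}$ into $f_k+2\eps x_{k+1}$, which gives the rest.
\end{proof}

\section{Some facts of commutative algebra}\label{sec:algebra}

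Let $\Omega=\Q[x_0,x_1,\dots]\otimes\Lambda[y_0,y_1,\dots]$ with $\deg y_j=q^jzw$. Put
\[\Theta(z,w)=\hs\Omega=\prod_{j\geq0}\frac{1+q^jzw}{1-q^jz},\qquad \hU_e(z,w)=U_e(z,w)\,\Theta(q^{e+1}z,w).\]

\begin{lemma}
The following identities hold:
\begin{align}
\hU_e(z,w)&=\hU_{e-2}(qz,w)+z(1+w)\,\hU_{e-3}(q^2z,qw)&&(e\geq0),\label{eq:rec}\\
(1+w)\,\hU_e(z,qw)&=\hU_e(z,w)+w\,\hU_e(qz,w)&&(e\geq-3),\label{eq:cont}\\
\hU_e(z,w)-\hU_{e+1}(z,w)&=q^ez^2(1+w)(1+qw)\,\hU_{e-2}(qz,q^2w)&&(e\geq-1).\label{eq:top}
\end{align}
\end{lemma}

\begin{proof}
The series $\hU_e$ is given by \eqref{eq:U} with both upper limits $e$ replaced by $\infty$.
In \eqref{eq:rec}, compare the $p$-th summand on the left with the $p$-th and the $(p-1)$-th summands of the two terms on the right.
The products agree, and what remains is $\binom{k+1}{p}_q=q^p\binom{k}{p}_q+\binom{k}{p-1}_q$ with $k=\lfloor\frac{e-p}2\rfloor$.

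The first three cases of \eqref{eq:cont} and of \eqref{eq:top} are checked directly from
\begin{gather*}
\hU_{-3}=0,\qquad \hU_{-2}=\Theta(z/q,w),\qquad \hU_{-1}=\hU_0=\Theta(z,w),\\
\Theta(z,w)=(1+zw)\,\Theta(z,qw),\qquad \Theta(qz,w)=(1-z)\,\Theta(z,qw),
\end{gather*}
and \eqref{eq:rec}. For larger $e$, expand the left-hand side by \eqref{eq:rec}, apply the identity for $e-2$ and $e-3$, and collect terms by \eqref{eq:rec}.
\end{proof}

\begin{definition}
Fix an integer $r\geq0$ and consider the elements of $\Omega$
\[\gamma_j=\sum_{a+b=j}x_ay_b,\qquad \beta_j=\sum_{a+b=j}(2a+r)(b-a)x_ay_b,\qquad \sigma_j=\frac12\sum_{a+b=j}(b-a)y_ay_b.\]
For $e\geq-1$ let $A_e(r)$ be the quotient of $\Omega$ by $f_j,\gamma_j$ for $j<e$ and by $\beta_j,\sigma_j$ for $j\leq e$.
Let $N_e(r)$ be its subalgebra generated by the variables of index at most $e$.
\end{definition}

The relations involve only these variables, so $A_e(r)$ is obtained from $N_e(r)$ by freely adjoining the others. Note that $A_{-1}(r)=A_0(r)=\Omega$.
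Define odd derivations $d$ and $\iota$ by $dx_a=y_a$, $\iota y_a=(2a+r)x_a$ and $dy_a=\iota x_a=0$. They square to zero, and
\begin{equation}\label{eq:d_iota}
df_j=2\gamma_j,\qquad \iota\gamma_j=(j+r)f_j,\qquad d\beta_j=2(j+r)\sigma_j,\qquad \iota\sigma_j=\beta_j.
\end{equation}
So they act on $A_e(r)$ and on $N_e(r)$.

The shift $x_a\mapsto x_{a-k}$, $y_a\mapsto y_{a-k}$ sends each of $f_j,\gamma_j,\beta_j,\sigma_j$ to the same element with index $j-2k$ and parameter $r+2k$. In particular
\[A_e(r)/(x_0,y_0)\cong A_{e-2}(r+2)\qquad (e\geq1).\]
For $e\geq2$ and $k=2,3$, let $\fb_k$ be the kernel of the shift $A_e(r)\to A_{e-3}(r+2k)$.

The unequal shift $x_a\mapsto x_{a-2}$, $y_a\mapsto y_{a-3}$ sends $f_j$, $\gamma_j$, $\sigma_j$ and $\beta_j-(j+r-1)\gamma_j$ to $f_{j-4}$, $\gamma_{j-5}$, $\sigma_{j-6}$ and $\beta_{j-5}$, with parameter $r+3$.
For $e\geq2$ it gives a surjection $A_e(r)\to A_{e-3}(r+3)$, whose kernel $\fa$ is generated by
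\begin{gather*}
x_0,\ x_1,\ y_0,\ y_1,\ y_2,\quad f_e,\quad \gamma_e,\ \gamma_{e+1},\\
\beta_{e+1},\ \beta_{e+2}-(e+r+1)\gamma_{e+2},\quad \sigma_{e+1},\ \sigma_{e+2},\ \sigma_{e+3}.
\end{gather*}
For $e=1$ we put $\fa=(x_0,y_0,y_1)$, so that $\hs(A_1(r)/\fa)=\hU_{-2}(q^2z,qw)$.

We will use the following identities in $\Omega$, which hold for every $J$ by symmetrization:
\begin{equation}\label{eq:syz}
\sum_a(J-3a)\,x_af_{J-a}=0,\qquad \sum_b(J-b)\,y_bf_{J-b}=2\sum_a a\,x_a\gamma_{J-a}.
\end{equation}

\begin{lemma}\label{lem:syzygies}
For $e\geq1$ we have $y_0\fa=0$ and $x_0f_e=y_1\gamma_e=x_0\sigma_{e+1}=0$ in $A_e(r)$.
\end{lemma}

\begin{proof}
The relations $\gamma_0$ and $\sigma_1$ show that $y_0$ kills $x_0$ and $y_1$. If $e\geq2$, then $\gamma_1,\beta_1,\sigma_2$ show that it kills $x_1$ and $y_2$.
Eq.~\eqref{eq:syz} with $J=e$ gives $x_0f_e=y_0f_e=0$.

Let $\phi,\chi,\psi$ be polynomials. Looking at the coefficient of $x_ay_by_c$, we see that
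\[\sum_b\phi(b)\,y_b\gamma_{J-b}+\sum_b\chi(b)\,y_b\beta_{J-b}+\sum_a\psi(a)\,x_a\sigma_{J-a}=0\]
holds in $\Omega$ as soon as, for $a+b+c=J$,
\[\phi(b)-\phi(c)+(2a+r)\bigl(\chi(b)(c-a)-\chi(c)(b-a)\bigr)=\psi(a)(b-c).\]
The triples $(1,0,0)$, $(b,0,1)$, $(b^2,0,J-a)$ and $(0,1,-2a-r)$ satisfy this condition.
For $J=e$ the first gives $y_0\gamma_e=0$.
For $J=e+1$ the second and the third give
\[y_1\gamma_e+x_0\sigma_{e+1}=y_1\gamma_e+(e+1)x_0\sigma_{e+1}=0,\]
so both terms vanish. Then the first and the fourth give $y_0\gamma_{e+1}=y_0\beta_{e+1}=0$.
For $J=e+2$, expansion shows that the condition is satisfied by
\begin{gather*}
\phi(b)=-(b-1)(b-2)(b-e)(b-e-r-1),\\
\chi(b)=(b-1)(b-2e),\qquad \psi(a)=a(a-1)(3a+e+2r-1).
\end{gather*}
In $A_e(r)$ only the terms with $b=0$ survive, and they give
\[2e\,y_0\bigl(\beta_{e+2}-(e+r+1)\gamma_{e+2}\bigr)=0.\]

Finally, the coefficient of $y_ay_by_c$ in $\sum_b\phi(b)\,y_b\sigma_{J-b}$ is a multiple of the second divided difference of $\phi$ at $a,b,c$.
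It vanishes if $\phi$ has degree at most one, or is a cubic whose roots add up to $J$.
Taking $\phi=1$, $b-1$, $(b-1)(b-2)(b-e)$ for $J=e+1,e+2,e+3$ respectively, we get $y_0\sigma_J=0$.
\end{proof}

We say that $A_e(r)$ is \emph{sharp} if $\hs A_e(r)=\hU_e$, or equivalently $\hs N_e(r)=U_e$.

\begin{lemma}\label{lem:bound}
Let $r>0$. Then $\hs A_e(r)\leq\hU_e$. If $A_e(r)$ is sharp and $e\geq1$, then:
\begin{enumerate}
\item $\ann(y_0)=\{c\mid x_0c\in(y_0)\}=\fa$, and $A_{e-2}(r+2)$ is sharp;
\item if $e\geq2$, then $\ann(x_0)=\fb_2$, and $A_{e-3}(r+3)$ is sharp.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $e$, the cases $e\leq0$ being clear. Applying $\iota$ to $y_0c=0$ gives
\begin{equation}\label{eq:transfer}
r\,x_0c=y_0\,\iota c\qquad\text{for } c\in\fa.
\end{equation}
Hence the cyclic modules $(y_0)$ and $(x_0,y_0)/(y_0)$ are both killed by $\fa$, and
\[\hs A_e(r)\leq\hU_{e-2}(qz,w)+(z+zw)\,\hU_{e-3}(q^2z,qw)=\hU_e(z,w).\]
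If equality holds, we obtain every claim except the one on $\ann(x_0)$.

The ideal $\fb_2$ is generated by $x_0,x_1,y_0,y_1,f_e,\gamma_e,\beta_{e+1},\sigma_{e+1}$. It is $\iota$-stable and lies in $\fa$, so $x_0\fb_2=0$ by \eqref{eq:transfer}.
The ideal $\fb_3$ is generated by the variables of index at most $2$, by $f_j,\gamma_j$ for $j\leq e+2$, and by $\beta_j,\sigma_j$ for $j\leq e+3$.
By \eqref{eq:d_iota} it lies in the ideal $\fa+\iota\fa$, so $y_0\fb_3\subset(x_0)$. Therefore
\[\hs\,(x_0,y_0)\leq z\,\hU_{e-3}(q^2z,w)+zw\,\hU_{e-3}(q^3z,w)=z(1+w)\,\hU_{e-3}(q^2z,qw)\]
by \eqref{eq:cont}. In the sharp case this is an equality, which forces $\ann(x_0)=\fb_2$.
\end{proof}

\begin{lemma}\label{lem:ann_f}
If $r>0$, $e\geq1$ and $A_e(r)$ is sharp, then $\ann(f_e)=(x_0,y_0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:syzygies}, $f_e$ kills $x_0$ and $y_0$. Let $f_ec=0$. We show by induction on $e$ that $c$ vanishes in $A'=A_e(r)/(x_0,y_0)$.

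For $e=1$, write $c=c_1+y_1c_2$ in $A'$, with $c_1,c_2$ not involving $x_0,y_0,y_1$.
The relation $\beta_1$ gives $\frac12f_1c=x_0x_1c_1+\frac{r+2}{r}y_0x_1^2c_2$, so $c_1=c_2=0$ by Lemma \ref{lem:bound}(1).
For $e=2$, the algebra $A'$ is free and $f_2$ maps to $x_1^2$.

Let $e\geq3$. Applying $\iota$ to $y_1\gamma_e=0$ gives $(r+2)x_1\gamma_e=(e+r)y_1f_e$. Together with \eqref{eq:syz} for $J=e+1$ this yields
\[(e-2)\,x_1f_e=-(e+1)\,x_0f_{e+1},\qquad r(e-2)\,y_1f_e=-(r+2)(e+1)\,y_0f_{e+1}.\]
The inductive hypothesis for $A'\cong A_{e-2}(r+2)$ allows us to write $c=x_1c_1+y_1c_2$ in $A'$.
Then $x_0f_{e+1}c_1\in(y_0)$, so $f_{e+1}c_1\in\fa$.

In $A_e(r)/\fa\cong A_{e-3}(r+3)$ the element $f_{e+1}$ becomes $f_{e-3}$.
If $e=3$ it is not a zero divisor, so $c_1\in\fa$. If $e\geq4$, then $c_1\in\fa+(x_2,y_3)$ by induction.
In both cases $c_1$ maps into the ideal $\fa'$ of $A'$ that plays the role of $\fa$. Indeed, for $e=3$ both $\fa A'$ and $\fa'$ equal $(x_1,y_1,y_2)$, and for $e\geq4$ the ideals $\fa+(x_2,y_3)$ and $\fa'$ define the same quotient $A_{e-5}(r+5)$.
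Thus $x_1c_1\in(y_1)$ in $A'$, and we may assume $c_1=0$.
Now $y_0f_{e+1}c_2=0$, and the same argument gives $c_2\in\fa'$. So $c=y_1c_2=0$ in $A'$.
\end{proof}

\section{The homology of the Koszul complexes}

By \eqref{eq:syz}, the elements
\[\mu_j=\sum_{a+k=j,\ k\geq0}(2a-k)\,x_a\xi_k\]
are cycles, and $\mu_0=0$. We say that $K_e$ is \emph{generated} if the algebra $H(K_e)$ is generated by $x_0,\dots,x_{e-1}$ and $\mu_1,\dots,\mu_{e-1}$.

\begin{lemma}\label{lem:relations}
Let $e\geq1$.
\begin{enumerate}
\item There is a homomorphism $A_e(0)/(y_0)\to H(K_e)$ with $x_j\mapsto x_j$ and $y_j\mapsto\mu_j$ for $j<e$, which kills the other variables.
\item There is a homomorphism $\pi\colon N_e(1)\to H(L_e)$ with $x_j\mapsto x_j$ and $y_j\mapsto\mu_{j-1}+(2j+1)x_j\eta$. It intertwines $d$ and $\iota$ with derivations of $H(L_e)$ such that $d\eta=0$ and $\iota\eta=1$.
\end{enumerate}
\end{lemma}

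\begin{proof}
Let $r\in\{0,1\}$, and work first with all the variables $x_a$ and $\xi_k$, $k\geq-r$. In both cases $y_j$ is sent to the cycle $\sum_{a+k=j-r}(2a-k)x_a\xi_k$. Symmetrizing in the two $x$-variables gives
\begin{equation}\label{eq:boundaries}
\gamma_j=\sum_{p+k=j-r}(p-k)f_p\xi_k,\qquad \beta_j=\sum_{p+k=j-r}(p+r)(k+r)(p-k)f_p\xi_k.
\end{equation}
For antisymmetric coefficients we have $\sum c_{pk}f_p\xi_k=\frac12\partial\sum c_{pk}\xi_p\xi_k$.
So $\gamma_j$ for $j<e$, and $\beta_j$ for $j\leq e$, are boundaries of quadratic expressions in the $\xi_k$ with $k<e$.

Define an odd derivation by $dx_j=y_j$ and $d\xi_j=\sum_{p+k=j-r}(k-p)\xi_p\xi_k$. It anticommutes with $\partial$ by \eqref{eq:boundaries}.
Moreover $dy_j=0$, because $dy_j$ is the sum over $a+p+k=j-2r$ of $x_a\xi_p\xi_k$ times
\[(2a+2p+2r-k)(2a-p)+(2a-p-k-r)(k-p),\]
which is symmetric in $p$ and $k$.
Hence $\sigma_j=d\beta_j/(2j+2r)$ is, for $1\leq j\leq e$, the boundary of a cubic expression in the $\xi_k$ with $k<e$.

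For $r=0$ and $y_0=0$, the relations do not involve $x_e$ or $y_e$, and this proves (1).
For $r=1$ the derivation $d$ preserves $L_e$, and we take for $\iota$ the derivative with respect to $\eta$.
\end{proof}

Put $\hP_e=P_e\,\Theta(q^ez,w)=\hU_{e-2}(qz,w)+z\,\hU_{e-3}(q^2z,w)$.

\begin{lemma}\label{lem:consequences}
The complexes $K_0,K_1,K_2$ are generated.
If $K_0,\dots,K_{e+1}$ are generated and $e\geq1$, then $\hs H(K_j)=P_j$ for $j\leq e+1$, and the annihilator of $f_e$ in $H(T_e)$ is $(x_0)$.
\end{lemma}

\begin{proof}
The homologies of $K_0$, $K_1$, $K_2$ have bases $\{1\}$, $\{1,x_0\}$ and $\{x_0,x_1^k,x_1^k\mu_1\}_{k\geq0}$, with Hilbert series $P_0,P_1,P_2$.

We have $K_{e+1}=T_e\oplus T_e\xi_e$ and $\mu_e\equiv-e\,x_0\xi_e$ modulo $T_e$.
The annihilator of $f_e$ is the image of the map $H(K_{e+1})\to H(T_e)$ taking the coefficient of $\xi_e$. Since $K_{e+1}$ is generated, this image is $(x_0)$.

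The subcomplex $T_e\oplus T_e\mu_e$ has quotient $(T_e/(x_0))\xi_e$, and its homology surjects onto $H(K_{e+1})$. We obtain an exact sequence
\[0\to H(T_e/(x_0))\to H(T_e)\otimes\Lambda[\mu_e]\to H(K_{e+1})\to0,\]
whose first map has degree $q^ez^2$.
For $e\geq2$, by \eqref{eq:modx0} and induction, the equality $\hs H(K_{e+1})=P_{e+1}$ is therefore equivalent to
\[\hP_e(z,w)-\hP_{e+1}(z,w)=q^ez^2(1+w)(1+qw)\,\hP_{e-2}(qz,q^2w).\]
This is \eqref{eq:top} applied to the two summands of $\hP_e$.
\end{proof}

\begin{lemma}\label{lem:embedding}
Let $e\geq1$. Suppose that $K_e$ is generated and $\hs H(K_e)=P_e$.
Then $A_e(1)$ is sharp and $\pi$ is injective. Its image $N$ satisfies $H(L_e)=N+\eta N$, and $\eta c\in N$ for all $c$ in the kernel of the shift $N_e(1)\to N_{e-2}(5)$.
\end{lemma}

\begin{proof}
We omit $\pi$ from the notation. Since $\mu_{j-1}=y_j-(2j+1)x_j\eta$, we have $H(L_e)=N+\eta N$.
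The ideal $\fc=\{c\in N_e(1)\mid \eta c\in N\}$ is stable under $d$ and $\iota$.
In this proof we read $f_j,\gamma_j,\beta_j,\sigma_j$ with the variables $x_a,y_a$ of index $a>e$ set to zero. The kernel of the shift is generated by
\[x_0,\ x_1,\ y_0,\ y_1,\qquad f_j,\ \gamma_j\ \ (j=e,e+1),\qquad \beta_j,\ \sigma_j\ \ (j=e+1,e+2).\]
By \eqref{eq:d_iota}, it lies in $\fc$ once $x_0,x_1,f_e,f_{e+1},\beta_{e+1},\sigma_{e+2}\in\fc$.

We have $y_0=x_0\eta$ and $y_1=3x_1\eta$. From \eqref{eq:boundaries} we get, in $H(L_e)$,
\[\gamma_e=(e+1)f_e\eta,\qquad \beta_{e+1}-(e+1)\gamma_{e+1}=-(e+1)(e+2)f_{e+1}\eta.\]
For the second equality, note that before truncation the left-hand side does not involve $y_{e+1}$ and equals $\sum_{p+k=e}pk(p-k)f_p\xi_k$; then set $x_{e+1}=0$.
So $x_0,x_1,f_e,f_{e+1}$, and hence $\gamma_{e+1}$, lie in $\fc$. Multiplying the second equality by $\eta$ shows that $\beta_{e+1}\in\fc$.
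Finally $\eta y_j=\eta\mu_{j-1}$, so $\eta\sigma_{e+2}=\frac12\eta\sum_{a+b=e}(b-a)\mu_a\mu_b$. This is zero by Lemma \ref{lem:relations}(1).

Let $w'=w/q$ be the degree of $\eta$. By Lemma \ref{lem:bound},
\begin{align*}
\frac{(1+w')P_e(z,qw')}{1-q^ez}=\hs H(L_e)&\leq\hs N+w'\hs\bigl(N_e(1)/\fc\bigr)\\
&\leq U_e(z,w')+w'\,U_{e-2}(q^2z,w').
\end{align*}
The two ends are equal. Indeed, after multiplication by $\Theta(q^{e+1}z,w')$ their equality reads
\[(1+w')\,\hP_e(z,qw')=\hU_e(z,w')+w'\,\hU_{e-2}(q^2z,w'),\]
which follows by applying \eqref{eq:cont} to the first summand of $\hP_e$ and then using \eqref{eq:rec}.
Thus $\hs N=U_e(z,w')$, so $\pi$ is injective and $A_e(1)$ is sharp.
\end{proof}

\begin{theorem}\label{thm:koszul}
For all $e\geq0$ the complex $K_e$ is generated, and $\hs H(K_e)=P_e$.
\end{theorem}

\begin{proof}
Let $e\geq1$ and suppose that $K_0,\dots,K_{e+1}$ are generated. By Lemma \ref{lem:consequences}, it is enough to show that $K_{e+2}$ is generated, and we may use Lemma \ref{lem:embedding} for $e$ and $e+1$.
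Lemma \ref{lem:reduction} gives an exact sequence
\[0\to\eps\coker\delta\to H(K_{e+2})\to\ker\delta\to0,\]
where $\delta$ acts on $H(L_e)=N+\eta N$.
Let $S\subset H(K_{e+2})$ be the subalgebra generated by the $x_j$ and the $\mu_j$.
The class $\mu_{j+2}$ maps to $y_j$, so the image of $S$ in $\ker\delta$ is the subalgebra $N^-\subset N$ generated by $x_0,\dots,x_e,y_0,\dots,y_{e-1}$.

We first prove that $\ker\delta=N^-$. We have $\delta\eta=2x_0$ and $\delta y_j=(j+2)f_j$. Hence
\begin{equation}\label{eq:delta}
\delta(c_0+\eta c)\equiv2x_0c\pmod{f_eH(L_e)}\qquad\text{for } c_0,c\in N.
\end{equation}
Suppose that $\delta(c_0+\eta c)=0$. Then $x_0c$ vanishes in $H(L_{e+1})$, where $f_e=0$, and hence in $N_{e+1}(1)$.
By Lemma \ref{lem:bound}(2), $c$ maps to zero in $A_{e-2}(5)$, so $\eta c\in N$.
Our class therefore has the form $c_1+y_ec_2$ with $c_1,c_2\in N^-$, and $f_ec_2=0$.
By Lemma \ref{lem:consequences}, $c_2\in x_0H(L_e)=(x_0,y_0)N$.
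The relations $\beta_e$ and $\sigma_e$ show that $x_0y_e$ and $y_0y_e$ lie in $N^-$, so the ideal $(x_0,y_0)N$ lies in $N^-$. Thus $c_1+y_ec_2\in N^-$.

It remains to show that $\eps\coker\delta\subset S$. This $S$-module is generated by $\eps$, $\eps\eta$, $\eps y_e$ and $\eps\eta y_e$.
In the original variables the first two are $x_0$ and $-\mu_1$.
For the others we use the proof of Lemma \ref{lem:relations}(1) for $K_{e+3}$. The cycles
\[\gamma_{e+2}=x_0\mu_{e+2}+\cdots,\qquad \sigma_{e+3}=(e+1)\mu_1\mu_{e+2}+\cdots,\]
whose omitted terms lie in $S$, are boundaries of a quadratic and of a cubic expression in the $\xi_k$, with index sums $e+2$ and $e+3$.
In these expressions every monomial containing $\xi_{e+2}$ contains $\xi_0$.
Modulo $(\xi_0,x_0^2)$ we thus get relations in the homology of $L_e[\eps]/(\eps^2)$, in which $x_0\mu_{e+2}$ and $\mu_1\mu_{e+2}$ become $\eps y_e$ and $-\eps\eta y_e$. So both classes lie in $S$.
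\end{proof}

We now come to the module that governs the primitive cohomology. Let
\[M=H(T_m/(x_0)),\]
and let $f$ be multiplication by $f_m$ on $M$.
The Bockstein operator of $M$ sends the class of $\tilde a\in T_m$ to that of $\partial\tilde a/x_0$, and commutes with $f$.
For $m\geq2$ it is the operator $\delta$ of Lemma \ref{lem:reduction}, so we denote it by $\delta$.

\begin{theorem}\label{thm:ranks}
We have $\hs M=R_0$. If $m$ is odd, then $\hs(M/\ker f^r)=R_r$ for all $r\geq1$, and $\delta(\ker f)=0$.
\end{theorem}

\begin{proof}
For $m=1$ we have $M=\Q[x_1]\otimes\Lambda[\xi_0]$ and $f=\delta=0$.
Let $m=e+2\geq2$. In the notation of Lemma \ref{lem:reduction},
\[M=H(T_e)\otimes\Lambda[\eta,\xi']\otimes\Q[x'],\qquad f=f_e,\]
and $\hs M=R_0$ by \eqref{eq:modx0}. Assume now that $e$ is odd.
Then $\ker f=x_0M$ by Lemma \ref{lem:consequences}, and $\delta M\subset(x_0,f_e)M$ by \eqref{eq:delta}. Since $x_0^2=x_0f_e=0$, we get $\delta(\ker f)=0$.

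We claim that $H(K_e)/(x_0)\cong N_{e-2}(2)$ and that $A_{e-2}(2)$ is sharp. This is clear for $e=1$, so let $e\geq3$.
By Lemma \ref{lem:relations}(1) and Theorem \ref{thm:koszul}, $H(K_e)/(x_0)$ is a quotient of $N_{e-2}(2)$.
In $A_e(0)/(y_0)$ the element $x_0$ kills $x_0,x_1,y_1$. It kills $f_e$ and $\sigma_{e+1}$ by Lemma \ref{lem:syzygies}.
The derivations $d$ and $\iota$ act on this quotient and vanish on $x_0$, so $x_0$ also kills $\gamma_e$ and $\beta_{e+1}$.
Hence $x_0H(K_e)$ is a quotient of $N_{e-3}(4)$, and Lemma \ref{lem:bound} gives
\[\hs H(K_e)\leq U_{e-2}(qz,w)+z\,U_{e-3}(q^2z,w).\]
Equality holds by Theorem \ref{thm:koszul}, and the claim follows.

Let $c\in H(T_e)$. By Lemma \ref{lem:consequences} and the claim, $f_e^rc=0$ if and only if $f_e^{r-1}c$ maps to zero in $A_{e-2}(2)$.
We continue with Lemma \ref{lem:ann_f} along the sharp algebras
\[A_{e-2}(2)\to A_{e-4}(4)\to\dots\to A_{-1}(e+1).\]
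The image of $f_e$ in the last one is zero, so $f_e^r=0$ for $2r>e+1$; in this range $R_r=0$ as well.
For $2r\leq e+1$, we find that $f_e^rc=0$ if and only if $c$ maps to zero in $A_{e-2r}(2r)$. Therefore
\[H(T_e)/\ker f_e^r\cong N_{e-2r}(2r)\otimes\Q[x_{e-r+1},\dots,x_e]\otimes\Lambda[\mu_{e-r+1},\dots,\mu_{e-1}],\]
and the first factor has Hilbert series $U_{e-2r}(q^rz,w)$.
Replacing $(z,w)$ by $(qz,q^2w)$ and adjoining $\eta,\xi',x'$ gives $R_r$.
\end{proof}

\section{The cohomology of configuration spaces}\label{sec:main}

From now on we make the substitution \eqref{eq:spec}, so that $f_m$ and $\omega$ have multidegree $F$, and $\xi_m$ has multidegree $su^2$.
Let $E$ be the augmentation ideal of the free graded-commutative algebra on $V\oplus\overline V$, and let $\kappa$ be the derivation $\overline v\mapsto v$.
The Koszul complex $(E,\kappa)$ is exact. Its cycles $Z$ form a module over $\Q[\omega]$.
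By Lemma \ref{lem:model}, the kernel of the projection $K(X)\to K_{m+1}$ is
\[I=T_m\otimes E\otimes\Lambda[\xi_m],\]
the cone of $f_m+\omega$ on the complex $(T_m\otimes E,\partial+x_0\kappa)$.

\begin{lemma}\label{lem:split}
The sequence $0\to H(I)\to H(K(X))\to H(K_{m+1})\to0$ is exact.
\end{lemma}

\begin{proof}
Choose $\overline\omega\in E$ with $\kappa\overline\omega=\omega$.
The elements $x_0,\dots,x_m$, $\mu_1,\dots,\mu_{m-1}$ and $\mu_m+m\overline\omega$ are cycles of $K(X)$. Their images generate $H(K_{m+1})$ by Theorem \ref{thm:koszul}.
\end{proof}

Choose a graded $G$-stable complement $Y$ of $Z$ in $E$. For $c\in Y$, let $\tau(c)$ be the component of $\omega c$ in $Z$.

\begin{lemma}\label{lem:Psi}
We have $H(I)\cong\coker\Psi\oplus\xi_m\ker\Psi$, where $\Psi$ is the endomorphism of $M\otimes Z$ given by
\[\Psi(a\otimes\kappa c)=fa\otimes\kappa c+a\otimes\omega\kappa c\pm\delta a\otimes\tau(c)\qquad(a\in M,\ c\in Y).\]
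\end{lemma}

\begin{proof}
The map $\kappa\colon Y\to Z$ is bijective and $x_0$ is not a zero divisor in $T_m$. So the projection $T_m\otimes E\to(T_m/(x_0))\otimes Z$ is a quasi-isomorphism.
If $\tilde a\in T_m$ represents $a$, the class $a\otimes\kappa c$ is represented by the cycle $\tilde a\otimes\kappa c\pm(\partial\tilde a/x_0)\otimes c$.
Multiplying it by $f_m+\omega$ and projecting gives the formula for $\Psi$. We conclude by the long exact sequence of the cone.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected projective variety of dimension $m\geq1$ satisfying \eqref{eq:hyp}.
Then $Q_X$ is given by \eqref{eq:odd} if $m$ is odd, and by \eqref{eq:even} if $m$ is even.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:model} and \ref{thm:koszul} and Lemma \ref{lem:split}, $Q_X-P_{m+1}$ is the equivariant Hilbert series of $H(I)$.

Let $m$ be even. The cycles in $S^jV\otimes\Lambda^i\overline V$ form the representation $\mathbb{S}_{(j,1^i)}V$ for $j\geq1$, and $Z$ has no part with $j=0$. Multiplication by $\omega$ is injective on $Z$.
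The three terms of $\Psi$ change $(i,j)$ by $(0,0)$, $(0,2)$ and $(1,1)$.
Given a non-zero element of $M\otimes Z$, take its components with $i$ minimal, and among them the one with $j$ maximal.
Its product with $\omega$ is cancelled by no other term, so $\Psi$ is injective.
The series of $\coker\Psi$ is then $(1-F)R_0$ times that of $Z$, which proves \eqref{eq:even}.

Let $m$ be odd; we may assume $g>0$.
The graded characters of the kernel and cokernel of $\omega$ on the cycles of $\Lambda V\otimes S\overline V$ are computed in \cite[Lemmas 4.7 and 4.8]{Pagaria}. They give the following description of the $\Q[\omega]$-module $Z$.
\begin{itemize}
\item The invariants form one Jordan block, with basis $\omega,\dots,\omega^g$.
\item For $i\geq0$ and $1\leq j\leq g$, the multiplicity space of $V_{i,j}$ is the sum of two Jordan blocks of size $r=g-j+1$. They are generated by $b$ in $\Lambda^jV\otimes S^i\overline V$ and by $b'$ in $\Lambda^{j+1}V\otimes S^{i+1}\overline V$.
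\item No other representation occurs.
\end{itemize}

Consider first one block of size $r$ with generator $b$, and omit the last term of $\Psi$.
An element $\sum_{k<r}a_k\otimes\omega^kb$ is in the kernel exactly when $a_k=(-f)^{r-1-k}a_{r-1}$ and $f^ra_{r-1}=0$.
By Theorem \ref{thm:ranks}, up to the degree of $b$, the kernel has series $F^{r-1}(R_0-R_r)$. The cokernel then has series
\[(1-F^r)R_0+F^r(R_0-R_r)=R_0-F^rR_r.\]
So the block contributes $C_r$ times the degree of $b$, and the sum over all blocks gives \eqref{eq:odd}.
It remains to check that the last term of $\Psi$ does not change the series of the kernel, and hence does not change that of the cokernel.

In the multiplicity space of $V_{i,j}$ choose homogeneous $c,c'$ with $\kappa c=b$ and $\kappa c'=b'$. Let $Y$ be spanned there by $\omega^kc$ and $\omega^kc'$ for $k<r$.
Then $\tau$ vanishes on these elements for $k<r-1$.
The elements $\omega^rc$ and $\omega^rc'$ are cycles, and their degrees force $\omega^rc=\lambda\omega^{r-1}b'$ for a scalar $\lambda$, and $\omega^rc'=0$.
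In the same way we can take $\tau=0$ on the invariants.

An element of $\ker\Psi$ in this multiplicity space is determined by its coefficients $a,a'\in M$ at $\omega^{r-1}b$ and $\omega^{r-1}b'$. These are subject only to
\[f^ra=0,\qquad f^ra'=\pm\lambda f^{r-1}\delta a.\]
The first equation says that $f^{r-1}a\in\ker f$, so $f^{r-1}\delta a=\delta(f^{r-1}a)=0$ by Theorem \ref{thm:ranks}.
The equations are thus the same as for $\lambda=0$.
\end{proof}

The Hodge structure of $K(X)$ comes from that of $V$ and from Tate twists. So a representation in the coefficient of $t^is^ju^n$ carries the Hodge structure induced by $V$, twisted to have weight $i+2mj$.
In this way Theorem \ref{thm:main} gives all the mixed Hodge numbers of $\CC_n(X)$.

\begin{proof}[Proof of Corollary \ref{cor:intro}]
(1) Take dimensions and set $t=s=1$. By \eqref{eq:U}, the series $P_e$ and $R_0$ have no pole except $u=1$, where the orders are $\lfloor e/2\rfloor$ and $\lfloor m/2\rfloor+1$.
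For odd $m$ the operator $f$ is nilpotent, so each $C_r$ with $r\geq1$ has the same pole order as $R_0$.
Moreover $\dim V_{i,j}$ is a polynomial in $i$ of degree $2g-1$ \cite{Pagaria}, so the sum over $i$ in \eqref{eq:odd} has poles of order $2g$ at $u=\pm1$.
For even $m$ the sum in \eqref{eq:even} equals
\[\frac{1}{1+u}\Bigl(\Bigl(\frac{1+u^2}{1-u}\Bigr)^{\dim V}-1\Bigr).\]
In both cases $Q_X$ has a pole of order $\dim V+\lceil m/2\rceil$ at $u=1$, and at most a pole of lower order at $u=-1$.

(2) Define the excess of a monomial as its cohomological degree minus $2c-2$ times its length.
The factors $1-q^jz$ in the denominators of $P_{m+1}$ have $j\geq m-c+1$, and $q^jz$ has excess $2(m-c+1-j)\leq0$.
So for large $n$ the top degree comes from the summands containing the factor with $j=m-c+1$, and from the monomials of maximal excess in their numerators.
The monomial $q^jzw$ has excess $6(m-c)+5-2j$, which is positive for $j\leq m$.

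For odd $m$ there is one such numerator, $\prod_{j=c}^m(1+q^jzw)$, with maximal excess $3c^2$. For even $m$ these numerators add up to
\[(1+z)\prod_{j=c+1}^m(1+q^jzw)+(q+\dots+q^c)\,z(1+w)\prod_{j=c+2}^m(1+q^jzw).\]
The two terms have maximal excess $3c^2+6c+2$ and $3c^2+6c$. In both cases the maximum is attained once.
\end{proof}

\begin{remark}
The conjecture in \cite[\S1.4]{Maguire} also predicts that $H^i(\CC_n(\PP^m))$ is stable for $i\leq(2c-2)n+\mathrm{const}$. This part fails for $m\geq5$.
Indeed, for $m\geq3$ the series $(1-u)P_{m+1}$ has non-negative coefficients and contains every $t^{2n}u^n$, so $H^{2n}$ grows in passing from $n-1$ to $n$ points.
\end{remark}

We turn to the cup product for $X=\PP^m$. Here $H^\bullet(\CC_n(\PP^m))$ is the part of $H(K_{m+1})$ of length $n$, with unit $x_m^n$.
For $1\leq j\leq m$ consider the invariant cycles of $\mathcal{E}_n$
\[p_j=\sum_{i=1}^nh_i^j,\qquad \nu_j=\sum_{|B|=3}\operatorname{pr}_B^*\mu_j,\]
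where $B\subset\{1,\dots,n\}$ and $\mu_j$ is seen as an invariant of $\mathcal{E}_3$. Their degrees are $2j$ and $6m-1-2j$.

\begin{theorem}\label{thm:ring}
The ring $H^\bullet(\CC_n(\PP^m))$ is generated by $p_1,\dots,p_m,\nu_1,\dots,\nu_m$.
On polynomials in the $x_a$ and $\mu_a$, the cup products with these classes are the operators
\[p_j=\sum_a\Bigl(x_{a-j}\frac{\partial}{\partial x_a}+3\mu_{a-j}\frac{\partial}{\partial\mu_a}\Bigr),\qquad
\nu_j=\frac16\sum_{a,b,c}\mu_{j+a+b+c-3m}\frac{\partial^3}{\partial x_a\partial x_b\partial x_c}.\]
\end{theorem}

\begin{proof}
Multiplication by $p_j$ acts on one block at a time. It is the derivation of $K_{m+1}$ with $x_a\mapsto x_{a-j}$ and $\xi_a\mapsto2\xi_{a-j}$, which sends $\mu_a$ to $3\mu_{a-j}$.

Each summand of $\nu_j$ affects at most three blocks. So $\nu_j$ acts on $K_{m+1}$, and on its homology, as a differential operator of order at most three.
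By Theorem \ref{thm:koszul} it is enough to check the formula on products of at most three of the $x_a$ and $\mu_a$.
The operator preserves the length and raises the $\xi$-degree by one, and a non-zero class of $\xi$-degree $k$ has length at least $3k$.
So it kills all these products except the $x_ax_bx_c$.

In $H^\bullet(\CC_3(\PP^m))$, the class $x_ax_bx_c$ is the average of $h_1^{m-a}h_2^{m-b}h_3^{m-c}$ over $\mathfrak{S}_3$.
On the span of the $\mu_j$, the power sum $p_k$ acts as $3\ell^k$, where $\ell$ lowers the index by one.
Hence any symmetric polynomial in $h_1,h_2,h_3$ acts by its value at $(\ell,\ell,\ell)$, and $\nu_j(x_ax_bx_c)=\mu_{j+a+b+c-3m}$.

Finally, let $\alpha$ be a monomial in the generators other than $x_m$. Up to monomials with a higher power of $x_m$, we have
\[p_j(x_m^k\alpha)=k\,x_m^{k-1}x_{m-j}\alpha,\qquad \nu_j(x_m^k\alpha)=\tbinom k3\,x_m^{k-3}\mu_j\alpha.\]
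By descending induction on the power of $x_m$, every monomial of length $n$ lies in the subring generated by the $p_j$ and $\nu_j$.
\end{proof}

\subsection*{Comparison with earlier computations}
For $m=1$ and $r\geq1$ we have
\[P_2=t^2u+\frac{1+t^2su^3}{1-u},\qquad C_r=\frac{(1+t^2su^2)(1+t^{2r-2}su^{2r})}{1-u},\]
and \eqref{eq:odd} becomes the main formula of \cite{Pagaria}, together with the case $g=0$.
In this dimension $f$ and $\delta$ vanish, so neither the ranks $R_r$ nor the last term of $\Psi$ play any role.

\begin{example}
Set $s=t^{2m-1}$, so that $t$ records the cohomological degree. Then
\begin{align*}
(1-u)\,Q_{\PP^2}&=1+(t^2+t^4)u+(t^7+t^9)u^3+t^{11}u^4,\\
(1-u)\,Q_{\PP^3}&=\frac{(1+t^{11}u^3)(1+t^{13}u^3)}{1-t^2u}+(t^4+t^6)u+t^8u^2+t^{15}u^3+(t^{17}+t^{19})u^4.
\end{align*}
For large $n$ the top degree for $\PP^2$ is $11$. For $\PP^3$, the Betti number in degree $2n+j$, $j>0$, is $2$ for $j=1,3,5$, is $1$ for $j=2,4,6,7,8,10,12$, and is zero otherwise.
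These values agree with \cite[\S1.4]{Maguire}.
\end{example}

\begin{example}
Let $X$ be a threefold satisfying \eqref{eq:hyp}, for instance a cubic ($g=5$) or a quintic ($g=102$). Here $R_r=0$ for $r\geq2$, and
\[R_1=\frac{(1+t^4su^2)(1+t^6su^2)}{(1-u)(1-t^2u)}.\]
The multiplicities in \eqref{eq:odd} are
\[C_1=R_1\,(1+t^4u-t^6u^2+t^4su^3),\qquad C_r=R_1\,(1+t^4u)(1+t^{6r-6}su^{2r})\quad(r\geq2).\]
\end{example}

\end{document}
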